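\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cm}{\mathcal M}
\newcommand{\cf}{\mathcal F}
\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\del}{\backslash}

\begin{document}

\title[A point and a loop generate a free algebra]
{A short proof that a point and a loop generate a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crapo and Schmitt proved that, in characteristic zero, the minor
algebra of freedom matroids is freely generated by a point and a loop.
We give a short proof, which removes one factor at a time and depends
on a single observation about deleting an element from a free extension.
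\end{abstract}

\maketitle

\section{Introduction}

Combinatorial objects that can be split into two pieces give rise to
coalgebras, and the dual algebras often turn out to be free. For
matroids the two pieces are a restriction and the complementary
contraction, and the coalgebra is due to Schmitt \cite{sc}. The dual
algebra has two basis elements of degree one, the point $I$ and the
loop $Z$. Crapo and Schmitt \cite{fsa} proved that over a field of
characteristic zero there is no relation between them, and indeed that
they freely generate the algebra of freedom matroids. These matroids,
also called nested or Schubert matroids, were introduced by Crapo
\cite{cr}.

The proof in \cite{fsa} expands each monomial in $I$ and $Z$ as a
combination of freedom matroids. The coefficients count orderings of a
ground set with a prescribed sequence of ranks, and a study of the
flats and bases of freedom matroids shows that they form a triangular
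matrix with respect to a lattice ordering of words. The same numbers
are the coefficients of Derksen's $\mathcal G$-invariant \cite{de},
and Bonin and Kung \cite{bk} show how to compute them recursively. The
shortest form of this proof that we know is Kung's
\cite[Lemma 4.3 and Theorem 4.4]{ku}, which likewise compares rank
sequences by means of a bound on the sizes of flats. A second proof is
contained in \cite{uft}, where Crapo and Schmitt deduce a more general
theorem from the unique factorization of matroids under the free
product of \cite{fpm}.

In the present article no monomial is expanded. We show instead that
$a\cdot I+b\cdot Z=0$ forces $a=b=0$, by looking at a matroid in $a$
or $b$ that has the most independent sets. The theorem then follows by
counting dimensions. The argument occupies Lemma \ref{lem:swap},
Proposition \ref{pro:cancel} and Theorem \ref{thm:free}. It involves no
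rank sequences, no ordering of words and no description of flats or
bases. Nor does it need to know that the $2^n$ freedom matroids on $n$
elements are nonisomorphic; that fact comes out as a consequence.

The ingredients have precedents. Lemma \ref{lem:swap} is essentially
the one-element case of the exchange argument by which the factors of a
free product are recovered in \cite{fpm}, and the idea of treating the
freest matroid in a product as its leading term is taken from
\cite{uft}. Our contribution is to notice that the one-element case,
applied to the last factor alone, already gives the whole theorem. We
do not recover the finer result of \cite{fsa} that says exactly which
freedom matroids occur in each monomial.

\section{Algebras of matroids}

We work over a field $K$ of characteristic zero. Matroids are finite,
$\rho(M)$ is the rank of $M$, and $M(S)$ indicates that $M$ has ground
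set $S$. The one-element matroids of rank one and rank zero are $I$ and
$Z$, respectively. Other terminology is as in \cite{ox}.

Let $\cm$ be a minor-closed family. The algebra $A(\cm)$ has the
isomorphism classes of matroids in $\cm$ as a basis, and product
$$
L\cdot M=\sum_N\binom{N}{L,M}\,N .
$$
Here $N=N(T)$ runs over the basis, and $\binom{N}{L,M}$ counts the sets
$U\subseteq T$ with $N|U\cong L$ and $N/U\cong M$. The product is
associative, since either bracketing of a triple product counts the
chains $U\subseteq V\subseteq T$ for which $N|U$, $(N|V)/U$ and $N/V$
are the three given factors. The empty matroid is the unit, and
$A(\cm)$ is graded by the subspaces $A_n(\cm)$ spanned by the
$n$-element matroids.

We need only products whose right factor $X$ is $I$ or $Z$. In that
case $U$ is the complement of a single element $f$, and $N/U$ is the
one-element matroid of rank $\rho(N)-\rho(N\del f)$. Therefore
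\begin{equation}\label{eq:prod}
M\cdot X=\sum_{N\colon\rho(N)=\rho(M)+\rho(X)} d(N,M)\,N,
\end{equation}
where $d(N,M)$ is the number of elements $f$ of $N$ with
$N\del f\cong M$.

\section{Freedom matroids}

Given $M=M(S)$, a new element $e$, and $X\in\{I,Z\}$, let $M\frp X$ be
the matroid on $S\cup e$ in which a set $B$ is independent if and only
if
\begin{equation}\label{eq:ext}
B\del e\ \text{ is independent in $M$}\qquad\text{and}\qquad
|B|\leq\rho(M)+\rho(X).
\end{equation}
Thus $M\frp I$ is $M$ with an isthmus added, and $M\frp Z$ is the free
extension of $M$; the notation is that of \cite{fpm}. In both cases the
rank is $\rho(M)+\rho(X)$, and deleting $e$ gives back $M$.

Following \cite{cr}, a \emph{freedom matroid} is one that can be built
from the empty matroid by these two operations. We write $\cf$ for the
class of freedom matroids. There are two choices at each step, so
$\cf$ has at most $2^n$ isomorphism classes of $n$-element matroids.

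The next proposition is known (see \cite{opr} and \cite{fsa}). Its only
purpose here is to confirm that $A(\cf)$ is defined, and that $\cf$ is
the class defined by flags in \cite{fsa}.

\begin{pro}
The class $\cf$ is minor-closed, and for a matroid $M=M(S)$ the
following are equivalent:
\begin{enumerate}
\item[(i)] $M$ belongs to $\cf$;
\item[(ii)] there is a flag $S_0\subsetneq\cdots\subsetneq S_r=S$ such
that $B$ is independent if and only if $|B\cap S_i|\leq i$ for all $i$;
\item[(iii)] there are subsets $T_1\subseteq\cdots\subseteq T_k$ of $S$
and integers $a_i\geq0$ such that $B$ is independent if and only if
$|B\cap T_i|\leq a_i$ for all $i$.
\end{enumerate}
\end{pro}

\begin{proof}
Property (iii) passes to minors. To delete $e$, or to contract it when
it is a loop, remove it from each $T_i$. To contract a nonloop $e$,
also lower $a_i$ by one whenever $T_i$ contained $e$.

The empty matroid has the flag $(\emptyset)$. If $M$ has rank $r$ and
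flag $(S_0,\dots,S_r)$, then by \eqref{eq:ext} the matroids $M\frp I$
and $M\frp Z$ have flags $(S_0,\dots,S_r,S\cup e)$ and
$(S_0,\dots,S_{r-1},S\cup e)$. Hence (i) implies (ii), which is a
special case of (iii).

Finally, assume (iii) with $S$ nonempty. As the $T_i$ form a chain,
some $e\in S$ lies in no $T_i\neq S$. The inequalities with $T_i\neq S$
then involve only $B\del e$, and those with $T_i=S$ have
$a_i\geq\rho(M)$. So $B$ is independent if and only if $B\del e$ is
independent and $|B|\leq\rho(M)$. This says that $M=(M\del e)\frp X$,
where $\rho(X)=\rho(M)-\rho(M\del e)$, and (i) follows by induction on
$|S|$.
\end{proof}

\section{The algebra of freedom matroids}

The one fact we need about the extensions $M\frp X$ is valid for all
matroids $M$.

\begin{lem}\label{lem:swap}
If $f$ is any element of $N=M\frp X$, then $N\del f$ either is
isomorphic to $M$ or has more independent sets than $M$.
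\end{lem}

\begin{proof}
We may assume that $f$ is not the new element $e$. Let $\varphi$ be the
bijection from the ground set of $M$ to that of $N\del f$ which sends
$f$ to $e$ and fixes everything else. If $B$ is independent in $M$,
then $\varphi(B)\del e\subseteq B$ and $|\varphi(B)|\leq\rho(M)$, so
$\varphi(B)$ is independent in $N\del f$ by \eqref{eq:ext}. If
$N\del f$ has no other independent sets, then $\varphi$ is an
isomorphism.
\end{proof}

\begin{pro}\label{pro:cancel}
If $a,b\in A(\cf)$ and $a\cdot I+b\cdot Z=0$, then $a=b=0$.
\end{pro}

\begin{proof}
Otherwise there is a linear relation, with nonzero coefficients, among
products $M\cdot X$ for distinct pairs $(M,X)$. Choose a pair in the
relation for which $M$ has the most independent sets, and let
$N=M\frp X$, a freedom matroid. By \eqref{eq:prod}, $N$ occurs in
$M\cdot X$ with coefficient $d(N,M)$, which is a positive integer and
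hence nonzero in $K$.

Suppose that $N$ occurs in a product $L\cdot Y$ of the relation. By
\eqref{eq:prod}, $L\cong N\del f$ for some $f$, and
$\rho(L)+\rho(Y)=\rho(N)$. Lemma \ref{lem:swap} and the choice of $M$
give $L\cong M$, and then the ranks give $Y=X$. So $N$ occurs in
exactly one product of the relation and cannot cancel, a contradiction.
\end{proof}

\begin{thm}[\cite{fsa}]\label{thm:free}
The algebra $A(\cf)$ is the free associative algebra on $I$ and $Z$.
\end{thm}

\begin{proof}
The $2^n$ monomials of degree $n$ in $I$ and $Z$ are linearly
independent. This is clear for $n=0$. For $n>0$, grouping the terms of
a relation by their last factor puts it in the form
$a\cdot I+b\cdot Z=0$. Then $a=b=0$ by Proposition \ref{pro:cancel},
and all coefficients vanish by induction. Since
$\dim A_n(\cf)\leq 2^n$, these monomials are a basis of $A_n(\cf)$.
\end{proof}

In particular $\dim A_n(\cf)=2^n$, which is Crapo's theorem \cite{cr}
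that different sequences of the two operations give nonisomorphic
matroids. The hypothesis on $K$ cannot be dropped, since
$I^p=p!\,U_{p,p}$ vanishes in characteristic $p$.

\begin{cor}[\cite{fsa}]
For every minor-closed family $\cm\supseteq\cf$, and in particular for
the family of all matroids, $I$ and $Z$ freely generate a subalgebra of
$A(\cm)$.
\end{cor}

\begin{proof}
Since $\cf$ is minor-closed, a freedom matroid can occur in $L\cdot M$
only if $L$ and $M$ are both in $\cf$. Hence the linear map
$A(\cm)\to A(\cf)$ that fixes freedom matroids and sends all others to
zero is an algebra homomorphism. It would carry a relation between $I$
and $Z$ to the same relation in $A(\cf)$.
\end{proof}

\begin{exa}
Index freedom matroids by words, starting from the empty matroid and
setting $M_{w1}=M_w\frp I$ and $M_{w0}=M_w\frp Z$. The products
$M\cdot X$ in $A(\cf)$ of size four and rank two are
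\begin{align*}
M_{110}\cdot Z&=4M_{1100}+2M_{1010}+M_{0110}, &
M_{100}\cdot I&=M_{1001},\\
M_{101}\cdot Z&=2M_{1010}+3M_{1001}+M_{0101}, &
M_{010}\cdot I&=M_{0101},\\
M_{011}\cdot Z&=3M_{0110}+2M_{0101}+2M_{0011}, &
M_{001}\cdot I&=2M_{0011}.
\end{align*}
Read down the first column and then the second. The left factors have
$7,6,4,4,3,2$ independent sets. The first term of each product
$M\cdot X$ is a multiple of $M\frp X$, and this matroid occurs in no
later product.
\end{exa}

We close with the dual statement. The coalgebra $C(\cf)$ has the same
basis as $A(\cf)$, with coproduct
$\delta(M)=\sum_{U\subseteq S}M|U\otimes M/U$ for $M=M(S)$, and
$A(\cf)$ is its graded dual. For a word $w$ on $\{0,1\}$, let $P_w$ be
the monomial obtained by reading $1$ as $I$ and $0$ as $Z$.

\begin{cor}[\cite{fsa}]
The coalgebra $C(\cf)$ has a basis $\{P'_w\}$, indexed by the words on
$\{0,1\}$, in which $\delta(P'_w)=\sum_{uv=w}P'_u\otimes P'_v$.
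\end{cor}

\begin{proof}
By Theorem \ref{thm:free} the $P_w$ are a basis of $A(\cf)$, and
$P_u\cdot P_v=P_{uv}$. Take the dual basis in each degree.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bk}
J.~E. Bonin and J.~P.~S. Kung, \emph{The $\mathcal G$-invariant and
catenary data of a matroid}, Adv. in Appl. Math. \textbf{94} (2018),
39--70; arXiv:1510.00682.

\bibitem{cr}
H.~H. Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat.
Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

\bibitem{fsa}
H.~Crapo and W.~Schmitt, \emph{A free subalgebra of the algebra of
matroids}, European J. Combin. \textbf{26} (2005), 1066--1085;
arXiv:math/0409028.

\bibitem{fpm}
H.~Crapo and W.~Schmitt, \emph{The free product of matroids}, European
J. Combin. \textbf{26} (2005), 1060--1065; arXiv:math/0409080.

\bibitem{uft}
H.~Crapo and W.~Schmitt, \emph{A unique factorization theorem for
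matroids}, J. Combin. Theory Ser. A \textbf{112} (2005), 222--249;
arXiv:math/0409099.

\bibitem{de}
H.~Derksen, \emph{Symmetric and quasi-symmetric functions associated to
polymatroids}, J. Algebraic Combin. \textbf{30} (2009), 43--86.

\bibitem{ku}
J.~P.~S. Kung, \emph{Syzygies on Tutte polynomials of freedom
matroids}, arXiv:1509.02117.

\bibitem{ox}
J.~Oxley, \emph{Matroid Theory}, second ed., Oxford University Press,
2011.

\bibitem{opr}
J.~Oxley, K.~Prendergast and D.~Row, \emph{Matroids whose ground sets
are domains of functions}, J. Austral. Math. Soc. Ser. A \textbf{32}
(1982), 380--387.

\bibitem{sc}
W.~R. Schmitt, \emph{Incidence Hopf algebras}, J. Pure Appl. Algebra
\textbf{96} (1994), 299--330.

\end{thebibliography}

\end{document}
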